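\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial\Omega}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Neumann eigenfunctions that are nearly constant on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which planar domains have the asymptotic Schiffer property of Toth and Zelditch. On every piecewise smooth domain other than a disk or an annulus, the tangential derivative of a high frequency Neumann eigenfunction is at least a fixed multiple of the eigenfunction, in the $L^2$ norm of the boundary. The property asks only for an exponentially small multiple. As a result, the Toth--Zelditch bound for the number of boundary critical points holds on every simply connected analytic domain except the disk. For smooth convex bodies in any dimension, we show that boundary values can remain uniformly positive only on bodies of constant width, and can approach a constant only on balls.

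The proofs compare weighted averages of an eigenfunction over two small patches of the boundary, at opposite ends of a chord. In the convex case we follow these averages along billiard orbits. Corners need a separate argument, which works below the scale of the wavelength.
\end{abstract}

\maketitle

\section{Introduction}

We ask how close to a constant the boundary values of a solution of
\[
\Delta u+\lambda^2u=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\bd
\]
can be when the frequency $\lambda$ is large. Nigam, Siudeja and Young \cite{NSY}, following Hoffmann-Ostenhof \cite{HO}, considered the neighboring question of whether these values can have one sign. On equilateral triangles and cubes they found a union of small boundary patches over which a symmetrized eigenfunction must integrate to zero. Here we consider domains with no explicit eigenfunctions, and settle a question left open by Toth and Zelditch \cite{TZ}.

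Schiffer's problem \cite[Problem 80]{Yau} asks whether the disk is the only simply connected domain with a nonconstant Neumann eigenfunction that is constant on the boundary. Counterexamples were announced in 2026 \cite{CD,CS}. Nonradial doubly connected domains with an eigenfunction constant on each boundary component had been found earlier \cite{EFRS}. Infinitely many such eigenfunctions do force radial symmetry: see Berenstein \cite{Be}, Berenstein and Yang \cite{BY} for higher dimensions, and \cite{EFRS} for locally constant values. These theorems concern boundary values that are exactly constant.

Toth and Zelditch needed a quantitative statement in order to count critical points on the boundary. They say that a planar domain has the \emph{asymptotic Schiffer property} if, for some $C$, all Neumann eigenfunctions of large frequency satisfy
\begin{equation}\label{eq:ASP}
\|\partial_s u\|_{L^2(\bd)}\ge e^{-C\lambda}\,\|u\|_{L^2(\bd)},
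\end{equation}
where $s$ is arc length. They took \eqref{eq:ASP} as a hypothesis, and we know of no later work that decides when it holds. For ergodic billiards, quantum ergodicity of boundary values \cite{HZ} (see also \cite{JZ}) gives it along a subsequence of density one, but says nothing about the remaining eigenfunctions.

The answer can be guessed by thinking of $u$ as the acoustic pressure in a room with rigid walls. Uniform pressure along a wall launches a wave front parallel to that wall. When the front reaches the far side of the room it leaves fringes there, unless it is again parallel to the wall. It also arrives louder or softer if it has been focused or spread on the way. Only round rooms should escape both effects. This turns out to be true, with a constant in place of the exponential.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain with piecewise $C^2$ boundary which is neither a disk nor a concentric annulus. There are $c>0$ and $\lambda_0$ such that \textbf{every} Neumann eigenfunction of frequency $\lambda\ge\lambda_0$ satisfies
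\[
\|\partial_s u\|_{L^2(\bd)}\ge c\,\|u\|_{L^2(\bd)}.
\]
\end{theorem}

Disks and annuli have infinitely many radial eigenfunctions, so they are exactly the piecewise $C^2$ Lipschitz domains without the asymptotic Schiffer property. The examples in \cite{EFRS} show that $\lambda_0$ cannot be dispensed with. We can now remove the hypothesis from the following result.

\begin{theorem}[Toth and Zelditch \cite{TZ}]\label{thm:TZ}
If a bounded simply connected planar domain with real analytic boundary has the asymptotic Schiffer property, then a Neumann eigenfunction of large frequency $\lambda$ has $O(\lambda)$ critical points on the boundary.
\end{theorem}

\begin{corollary}
The conclusion of Theorem~\ref{thm:TZ} holds on every bounded simply connected planar domain with real analytic boundary, other than a disk.
\end{corollary}

When there are no corners we can bound the oscillation itself, which is a stronger statement.

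\begin{theorem}\label{thm:osc}
Let $\Omega$ be as in Theorem~\ref{thm:main}, and suppose that $\bd$ has no corners. There are $c>0$ and $\lambda_0$ such that every Neumann eigenfunction of frequency $\lambda\ge\lambda_0$ satisfies
\[
\max_\Gamma u-\min_\Gamma u\ge c\,\max_{\bd}|u|
\]
on at least one component $\Gamma$ of $\bd$.
\end{theorem}

For convex domains we obtain more, and in every dimension. Let $\rho(\Omega)$ be the largest limit point of
\[
\min_{\bd}u_j\Big/\max_{\bd}|u_j|
\]
over all sequences of Neumann eigenfunctions with frequencies tending to infinity. A ball has $\rho=1$.

\begin{theorem}\label{thm:convex}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain with $C^2$ boundary.
\begin{enumerate}
\item If $\Omega$ does \textbf{not} have constant width, then $\rho(\Omega)\le0$.
\item If $\Omega$ has constant width, then
\[
\rho(\Omega)\le\min_{x\in\bd}\sqrt{K(x)/K(x^*)},
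\]
where $K$ is the Gauss curvature and $x^*$ is the point opposite to $x$. The right side is less than $1$ unless $\Omega$ is a ball.
\end{enumerate}
\end{theorem}

\begin{remark}
The first bound is sharp. An ellipse has infinitely many separated eigenfunctions whose angular factor is the lowest periodic Mathieu function. They are positive on the boundary, so $\rho=0$ for noncircular ellipses.
\end{remark}

We have not been able to treat nonconvex domains in higher dimensions, and leave the following open.

\begin{conjecture}
The conclusion of Theorem~\ref{thm:osc} holds for every bounded $C^2$ domain in $\R^d$ other than a ball or a concentric spherical shell.
\end{conjecture}

All the proofs rest on one identity, Lemma~\ref{lem:chord}. It says that every eigenfunction has a negligible integral over the union of two boundary patches at the ends of a chord, against a suitable Gaussian weight. In \cite{NSY} the patches come from trigonometric formulas. Ours are the places where a Gaussian beam meets the boundary. Such beams are classical (see \cite{Ra}), and we give the construction we need in Section~\ref{sec:beams}. That normal chords govern Schiffer's problem at high frequency is already visible in the asymptotic analysis of \cite{Be,BY}.

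In Section~\ref{sec:convex} we iterate the identity along billiard orbits, and show that some orbit must focus exactly on the boundary unless the width is constant. The argument uses orbits of maximal length, in the spirit of Bialy's theorem on billiards without conjugate points \cite{Bi}. For general planar domains a single chord is enough (Section~\ref{sec:planar}).

Corners are invisible to the beams, and are handled in Section~\ref{sec:corners}. It is well known that exact overdetermined conditions cannot hold near a corner \cite{Wi,BPS}, and rescaling is a standard way to see this \cite{SS}. The difficulty here is that the condition holds only approximately, while the eigenfunction may be much larger inside than on the boundary. We overcome it by a careful choice of scale.

\section{Definitions and auxiliary results}\label{sec:def}

Throughout, $\Omega\subset\R^d$ is a bounded connected open set with Lipschitz boundary. The outward unit normal is $\nu$ and the inward one is $n=-\nu$. A Neumann eigenfunction of frequency $\lambda\ge1$ is a nonzero real function $u\in H^1(\Omega)$ such that
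\[
\int_\Omega\nabla u\cdot\nabla w=\lambda^2\int_\Omega uw\qquad\text{for all }w\in H^1(\Omega).
\]
It is continuous on $\overline\Omega$ (see \cite{Ni}). We read $\|\partial_su\|_{L^2(\bd)}$ as $+\infty$ if the boundary values are not in $H^1(\bd)$. Dot products of complex vectors are bilinear.

\begin{lemma}\label{lem:green}
For every Neumann eigenfunction $u$ and every $w\in C^\infty(\R^d)$,
\begin{equation}\label{eq:green}
\int_{\bd}u\,\partial_\nu w=\int_\Omega u\,(\Delta+\lambda^2)w.
\end{equation}
Moreover $\|u\|_{L^1(\Omega)}\le C\lambda^{(d-1)/2}\max_{\bd}|u|$, with $C$ depending only on $\Omega$.
\end{lemma}

\begin{proof}
Green's formula gives \eqref{eq:green}. The outgoing fundamental solution $G$ of $\Delta+\lambda^2$ satisfies
\[
|\nabla G(x)|\le C\big(|x|^{1-d}+\lambda^{(d-1)/2}|x|^{(1-d)/2}\big).
\]
If $\varphi\in C_c^\infty(\Omega)$ and $|\varphi|\le1$, then $w=G*\varphi$ has $|\nabla w|\le C\lambda^{(d-1)/2}$ on $\bd$. Insert this $w$ in \eqref{eq:green} and take the supremum over $\varphi$.
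\end{proof}

In particular $u$ cannot vanish identically on $\bd$. We call $u$ \emph{normalized} if $\max_{\bd}|u|=1$.

\begin{definition}
A planar boundary is \emph{piecewise $C^2$} if it consists of finitely many regular arcs, each $C^2$ up to its endpoints. The endpoints are \emph{joints}, and all other boundary points are \emph{smooth}. A joint is a \emph{corner} if the interior angle there differs from $\pi$. On a $C^2$ boundary in $\R^d$ every point is smooth.
\end{definition}

From now on $\bd$ is $C^2$, or $d=2$ and $\bd$ is piecewise $C^2$. Near a point $p$ which is not a corner we write $\bd$ as a graph over the tangent space $E_p$:
\[
\pi_p(X)=p+X+\Big(\tfrac12q_p(X)+o(|X|^2)\Big)n(p),\qquad X\in E_p,\ |X|<r_p.
\]
At a smooth point $q_p(X)=SX\cdot X$, where $S=-dn$ is the shape operator. In the plane $S$ is the curvature $\kappa$, which is positive for a disk. At a joint $q_p(X)=\kappa_\pm X^2$ for $\pm X>0$.

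\begin{definition}
Let $e$ be a unit vector with $e\cdot n(p)\ne0$, and let $P$ be the orthogonal projection onto $e^\perp$. Let $W$ be a complex symmetric matrix on $e^\perp$ with positive definite imaginary part. Put
\begin{align}
m(X)&=(e\cdot n(p))\,q_p(X)+WPX\cdot PX,\qquad X\in E_p,\label{eq:m}\\
\mathcal N&=\int_{E_p}e^{-\im m(X)/2}\,dX=\frac{(2\pi)^{(d-1)/2}}{|e\cdot n(p)|\,(\det\im W)^{1/2}}.\label{eq:N}
\end{align}
The \emph{Gaussian average} of an eigenfunction $u$ of frequency $\lambda$ is
\[
B_u(p,e,W)=\frac1{\mathcal N}\int_{|X|<r_p\sqrt\lambda}u\big(\pi_p(X/\sqrt\lambda)\big)\exp\Big(i\sqrt\lambda\,e\cdot X+\frac i2m(X)\Big)\,dX.
\]
\end{definition}

Below, $o(1)$ denotes a quantity that tends to $0$ as $\lambda\to\infty$, uniformly over normalized eigenfunctions, while the geometric data stay fixed.

\begin{lemma}\label{lem:basic}
Normalized eigenfunctions have the following properties.
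\begin{enumerate}
\item $|B_u(p,e,W)|\le1$.
\item If $p$ is smooth and $\varepsilon>0$, then $B_u(p,n(p),-S+i\varepsilon I)$ is real and at least $\min_{\bd}u-o(1)$.
\item Suppose that $\lambda_j\to\infty$ and $u_j\to f$ uniformly on $\bd$. Then
\[
\lim_{j\to\infty}B_{u_j}(p,e,W)=
\begin{cases}
f(p)\,\mathcal N^{-1}\int_{E_p}e^{im(X)/2}\,dX,& e=\pm n(p),\\
0,&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is immediate. In the second, $e\cdot X=0$ and $m(X)=i\varepsilon|X|^2$, so the weight is positive and has total mass $1-o(1)$. In the third, dominated convergence allows us to replace $u_j$ by the constant $f(p)$ and to integrate over all of $E_p$. If $e$ is not normal, the Riemann--Lebesgue lemma applies.
\end{proof}

A complex symmetric matrix $W$ with definite imaginary part is invertible, and
\begin{equation}\label{eq:inverse}
\im(W^{-1})=-W^{-1}(\im W)\overline W^{\,-1}.
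\end{equation}
Inversion therefore reverses the sign of the imaginary part. So if $\im W$ is positive definite and $\ell>0$, the matrix
\begin{equation}\label{eq:Wprime}
W'=(W^{-1}+\ell I)^{-1}=W(I+\ell W)^{-1}
\end{equation}
is symmetric and has positive definite imaginary part as well.

A \emph{chord} is a segment with its endpoints on $\bd$ and all its other points in $\Omega$. It is \emph{transversal} if neither endpoint is a corner and it is not tangent to $\bd$ at either endpoint.

\begin{lemma}\label{lem:chord}
Consider a transversal chord from $p$ to $p'=p+\ell e$, where $|e|=1$. Let $W$ be as above and let $W'$ be given by \eqref{eq:Wprime}. Then normalized eigenfunctions satisfy
\[
|B_u(p,e,W)|=|\det(I+\ell W)|^{1/2}\,|B_u(p',e,W')|+o(1).
\]
\end{lemma}

We defer the proof to Section~\ref{sec:beams}.

\section{Convex bodies: proof of Theorem~\ref{thm:convex}}\label{sec:convex}

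In this section $\Omega$ is convex and $\bd$ is $C^2$. The \emph{normal orbit} of $x\in\bd$ is the billiard orbit $x_0=x,x_1,x_2,\dots$ that leaves $x$ in the direction $n(x)$. Let $e_k$ and $\ell_k$ be the direction and length of its $k$th chord, from $x_{k-1}$ to $x_k$. By convexity each of these chords is transversal. Hence $T_k(x)=x_k$ defines a $C^1$ map of $\bd$ to itself.

\subsection{Averages along an orbit.}

\begin{proposition}\label{prop:focus}
For every $x\in\bd$ and $N\ge1$ we have $\rho(\Omega)\le|\det dT_N(x)|^{1/2}$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$, and let $P_k$ be the projection onto $e_k^\perp$. Start from $W_1=-S(x)+i\varepsilon I$. Given $W_k$, put $W_k'=W_k(I+\ell_kW_k)^{-1}$ and define $W_{k+1}$ by
\begin{equation}\label{eq:match}
(e_{k+1}\cdot n)\,SX\cdot X'+W_{k+1}P_{k+1}X\cdot P_{k+1}X'=(e_k\cdot n)\,SX\cdot X'+W_k'P_kX\cdot P_kX'
\end{equation}
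for all $X,X'\in E_{x_k}$. Here $n$ and $S$ are taken at $x_k$. Both projections are isomorphisms on $E_{x_k}$, so $W_{k+1}$ is well defined, symmetric, and has positive definite imaginary part.

The vectors $e_k$ and $e_{k+1}$ have the same tangential component, and \eqref{eq:match} says that the two functions \eqref{eq:m} coincide. Thus
\[
B_u(x_k,e_k,W_k')=B_u(x_k,e_{k+1},W_{k+1}).
\]
Apply Lemma~\ref{lem:chord} to $N$ consecutive chords. Use part (2) of Lemma~\ref{lem:basic} at $x_0$ and part (1) at $x_N$. This gives $\min_{\bd}u\le J(\varepsilon)^{1/2}+o(1)$ for normalized $u$, where
\[
J(\varepsilon)=\prod_{k=1}^N|\det(I+\ell_kW_k)|.
\]
So $\rho(\Omega)\le J(\varepsilon)^{1/2}$, and it remains to let $\varepsilon\to0$.

An infinitesimal variation of the orbit is described along the $k$th chord by a displacement $y\in e_k^\perp$ and a change of direction $\eta\in e_k^\perp$. Travel along the chord sends $(y,\eta)$ to $(y+\ell_k\eta,\eta)$. If the impact point $x_k$ moves by $X\in E_{x_k}$, the displacements before and after reflection are $y=P_kX$ and $y^+=P_{k+1}X$. The map $y\mapsto y^+$ is the reflection in $E_{x_k}$, hence an isometry. Differentiating the condition that $e_{k+1}-e_k$ is parallel to $n$ gives
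\begin{equation}\label{eq:reflect}
(e_{k+1}\cdot n)\,SX\cdot X'+\eta^+\cdot X'=(e_k\cdot n)\,SX\cdot X'+\eta\cdot X',\qquad X'\in E_{x_k},
\end{equation}
which determines $\eta^+$.

Extend these linear rules to complex vectors, and start from $(y,\eta)=(X,W_1X)$. Let $Y(\varepsilon)X$ be the displacement on arrival at $x_N$. The rules do not involve $\varepsilon$, so $Y(\varepsilon)$ is an affine function of $\varepsilon$. For $\varepsilon=0$ the initial data are $(X,dn(X))$, which describe a variation through normal orbits. Therefore $Y(0)=P_N\,dT_N(x)$.

For $\varepsilon>0$, induction using \eqref{eq:match} and \eqref{eq:reflect} shows that $\eta=W_ky$ at the start of the $k$th chord and $\eta=W_k'y$ at its end. So the $k$th chord multiplies $y$ by $I+\ell_kW_k$, and
\[
J(\varepsilon)=|\det Y(\varepsilon)|\longrightarrow|\det Y(0)|\le|\det dT_N(x)|.\qedhere
\]
\end{proof}

\subsection{Orbits that focus on the boundary.}

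Part (1) of the theorem follows from Proposition~\ref{prop:focus} and the next lemma.

\begin{lemma}\label{lem:width}
If $dT_N(x)$ is invertible for all $N\ge1$ and $x\in\bd$, then $\Omega$ has constant width.
\end{lemma}

\begin{proof}
Identify $\bd$ with a sphere. Since $T_{k+1}(x)\ne T_k(x)$ for all $x$, the map $T_{k+1}$ is homotopic to $T_k$ followed by the antipodal map. Hence $T_N$ has degree $\pm1$. By assumption it is a local diffeomorphism, so it is a covering with one sheet, that is, a bijection.

Let $D$ be the diameter of $\Omega$, and let $\mathcal D\subset\bd$ be the set of endpoints of chords of length $D$. For $y\in\bd$ put
\[
L_N(y)=\max\Big\{\sum_{k=1}^N|y_k-y_{k-1}|:\ y_0,\dots,y_{N-1}\in\bd,\ y_N=y\Big\}.
\]
This function is $1$-Lipschitz. It equals $ND$ on $\mathcal D$, as one sees by going back and forth along a diameter. Consequently
\begin{equation}\label{eq:defect}
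ND-L_N(y)\le\dist(y,\mathcal D).
\end{equation}

We check that a maximizing chain is a normal orbit. The point $y_0$ is farthest from $y_1$, so $y_1-y_0$ points along $n(y_0)$. For $0<k<N$ the point $y_k$ maximizes the convex function $|z-y_{k-1}|+|z-y_{k+1}|$ over $\bd$, hence over $\overline\Omega$. In particular it does not lie on the segment $[y_{k-1},y_{k+1}]$. The gradient at $y_k$ is the incoming unit direction minus the outgoing one. It is nonzero, so it is a positive multiple of $\nu(y_k)$. This is the law of reflection, at a nonzero angle.

Now fix $x$. Since $T_N$ is injective, the orbit of $x$ is the only normal orbit that reaches $x_N$ in $N$ steps. It is therefore the maximizing chain, and \eqref{eq:defect} becomes
\[
\sum_{k=1}^N(D-\ell_k)\le\dist(x_N,\mathcal D)\le D.
\]
The terms on the left are nonnegative, so $\ell_N\to D$. By compactness $\dist(x_N,\mathcal D)\to0$. The same inequality then forces every term to vanish. Thus $\ell_1=D$, and the width of $\Omega$ in the direction $n(x)$ is $D$. Every direction occurs as some $n(x)$.
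\end{proof}

\subsection{Bodies of constant width.}

Suppose that $\Omega$ has constant width $D$. Then $T_1(x)=x^*=x+Dn(x)$ and $n(x^*)=-n(x)$. The body lies in the ball of radius $D$ about $x^*$, which touches it at $x$, so $K(x)>0$. Taking Jacobians in $n\circ T_1=-n$ gives
\[
|\det dT_1(x)|=K(x)/K(x^*).
\]
The bound in part (2) is now Proposition~\ref{prop:focus} with $N=1$.

If that bound is not less than $1$, then $K(x)\ge K(x^*)$ for all $x$, and so $K(x)=K(x^*)$. The bodies $\Omega$ and $-\Omega$ then have the same surface area measure. By Minkowski's uniqueness theorem \cite[Section 8.1]{Sc} they are translates of each other. A centrally symmetric body of constant width is a ball, and Theorem~\ref{thm:convex} is proved.

\section{Planar domains: proof of Theorem~\ref{thm:osc}}\label{sec:planar}

Let $\Omega\subset\R^2$ have piecewise $C^2$ boundary. Each component of $\bd$ is a Jordan curve. We allow corners in the next statement, because it will be used again in Section~\ref{sec:corners}.

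\begin{proposition}\label{prop:rigid}
Let $u_j$ be normalized eigenfunctions with $\lambda_j\to\infty$, converging uniformly on $\bd$ to a locally constant function $f$. If $f$ vanishes at every corner, then $\Omega$ is a disk or a concentric annulus.
\end{proposition}

If the estimate of Theorem~\ref{thm:osc} fails, there are normalized eigenfunctions with $\lambda_j\to\infty$ whose oscillation tends to $0$ on every component of $\bd$. A subsequence converges uniformly to a locally constant function. So the proposition implies the theorem. The rest of the section proves the proposition.

\subsection{Normal chords.}

If $x\in\bd$ is not a corner, let $\ell(x)$ be the least $t>0$ with $x+tn(x)\in\bd$, and put
\[
T(x)=x+\ell(x)n(x).
\]
We call the chord from $x$ to $T(x)$ the \emph{normal chord} of $x$. It is a \emph{double normal} if it is also perpendicular to $\bd$ at $T(x)$.

\begin{lemma}\label{lem:double}
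Let $x$ be a smooth point with $f(x)\ne0$ whose normal chord is transversal. Then the chord is a double normal and $f(T(x))\ne0$. If $T(x)$ is also smooth, then
\begin{equation}\label{eq:balance}
f(x)^2=|1-\ell(x)\kappa(x)|\,f(T(x))^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $x'=T(x)$, $\ell=\ell(x)$, $\kappa=\kappa(x)$ and $e=n(x)$. Take $W=-\kappa+i\varepsilon$ with $\varepsilon>0$. By Lemma~\ref{lem:basic}(3) we have $B_{u_j}(x,e,W)\to f(x)$. Lemma~\ref{lem:chord} shows that $|B_{u_j}(x',e,W')|$ has a nonzero limit. By Lemma~\ref{lem:basic}(3) again, $e=-n(x')$ and $f(x')\ne0$.

Suppose that $x'$ is smooth, with curvature $\kappa'$. There $m(X)=(W'-\kappa')X^2$, and evaluating the Gaussian integrals gives
\[
f(x)^2=|1+\ell W|\,\frac{\im W'}{|W'-\kappa'|}\,f(x')^2=\frac{\varepsilon\,f(x')^2}{|W(1-\ell\kappa')-\kappa'|}.
\]
We used $\im W'=\varepsilon/|1+\ell W|^2$. After squaring,
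\[
f(x)^4\Big((\kappa+\kappa'-\ell\kappa\kappa')^2+\varepsilon^2(1-\ell\kappa')^2\Big)=\varepsilon^2f(x')^4.
\]
This holds for every $\varepsilon>0$. The constant term gives $(1-\ell\kappa)(1-\ell\kappa')=1$, and the coefficient of $\varepsilon^2$ gives $f(x)^2|1-\ell\kappa'|=f(x')^2$. Together they yield \eqref{eq:balance}.
\end{proof}

On a nonconvex domain a whole arc of normal chords may graze the boundary. The next lemma shows that this cannot happen before they focus.

\begin{lemma}\label{lem:sard}
Let $x_0$ be smooth, and let $t_0>0$ satisfy $x_0+t_0n(x_0)\notin\overline\Omega$ and $t_0\kappa(x_0)<1$. Then there are smooth points $x$ arbitrarily close to $x_0$ such that $\ell(x)<t_0$, the point $T(x)$ is smooth, and the normal chord of $x$ is transversal.
\end{lemma}

\begin{proof}
Parametrize $\bd$ by arc length, with $\gamma(0)=x_0$. The $C^1$ map $\Phi(s,t)=\gamma(s)+tn(\gamma(s))$ is injective on $\{0\}\times[0,t_0]$, and its Jacobian $1-t\kappa$ does not vanish there. So it is a diffeomorphism on a neighborhood of this segment, and $s$ is a $C^1$ function on the image. The level curves of $s$ are the normal lines.

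Restrict this function to each of the arcs of $\bd$. By Sard's theorem its critical values form a null set. Choose a small $s$ which is neither a critical value nor the value at a joint, and let $x=\gamma(s)$. Since $\Phi(s,t_0)\notin\overline\Omega$, we have $\ell(x)<t_0$. The chord ends at a smooth point and is not tangent there.
\end{proof}

\begin{lemma}\label{lem:length}
Suppose that $f$ has no zeros, and that the normal chord of $x_0$ is transversal. Then $\ell$ is constant near $x_0$, and the normal chords of all nearby points are double normals.
\end{lemma}

\begin{proof}
By the implicit function theorem, nearby normal chords are transversal, and $\ell$ is continuous and piecewise $C^1$ near $x_0$. They are double normals by Lemma~\ref{lem:double} and continuity. If $\tau$ is the unit tangent, then
\[
\frac{dT}{ds}=(1-\ell\kappa)\tau+\frac{d\ell}{ds}\,n.
\]
This vector is tangent to $\bd$ at $T(x)$, so it is perpendicular to $n(x)$. Hence $d\ell/ds=0$.
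\end{proof}

\subsection{The limit has no zeros.}

Let $A$ be the union of the components of $\bd$ on which $f\ne0$. It is nonempty and contains no corners. Suppose that there is a point $p\in\bd\setminus A$. Take a small disk about $p$ that misses $A$. In it choose a point $z\notin\overline\Omega$ which does not lie on the normal line at any joint of $A$. Let $x_0$ be a point of $A$ nearest to $z$.

The segment from $x_0$ to $z$ is normal to $A$ at $x_0$, so $x_0$ is smooth. Apart from $x_0$ the segment misses $A$, and $z$ lies in the same component of $\R^2\setminus A$ as $\Omega$. Hence $z=x_0+tn(x_0)$ with $t>0$. The open disk of radius $t$ about $z$ misses $A$, so $t\kappa(x_0)\le1$.

Lemma~\ref{lem:sard} now applies with $t_0$ slightly smaller than $t$. It provides points $x$ near $x_0$ with transversal normal chords of length less than $t_0$. For $x$ close enough to $x_0$ such a chord cannot end on $A$, so $f(T(x))=0$. This contradicts Lemma~\ref{lem:double}.

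Thus $f$ has no zeros, and $\bd$ has no corners.

\subsection{Disconnected boundary.}

Suppose that $\bd$ is disconnected, and let $\Gamma$ be one of its components. Put
\[
\ell_0=\dist(\Gamma,\bd\setminus\Gamma),\qquad F=\{x\in\Gamma:\dist(x,\bd\setminus\Gamma)=\ell_0\}.
\]
The set $F$ is closed and nonempty. For $x\in F$, a shortest segment from $x$ to $\bd\setminus\Gamma$ meets $\bd$ only at its ends, and is perpendicular to $\bd$ at both. It lies on the same side of $\Gamma$ as $\Omega$, so it is the normal chord of $x$. By Lemma~\ref{lem:length}, nearby normal chords have the same length and end on the same component. Hence $F$ is open in $\Gamma$, and $F=\Gamma$.

By continuity $T$ maps $\Gamma$ into a single component $\Gamma'$. It is injective, because $T(T(x))=x$. So $x$ and $T(x)$ are both smooth for all but finitely many $x\in\Gamma$, and \eqref{eq:balance} shows that $|1-\ell_0\kappa|$ is constant on $\Gamma$. Moreover $1-\ell_0\kappa(x)\ge0$, since the open disk of radius $\ell_0$ about $T(x)$ misses $\Gamma$. Therefore $\kappa$ is constant and $\Gamma$ is a circle.

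Its image under $T$ is a concentric circle, which must be all of $\Gamma'$. The open annulus between the two circles is swept out by normal chords, so it lies in $\Omega$. Its boundary lies in $\bd$. Since $\Omega$ is connected, it is this annulus.

\subsection{Connected boundary.}

Now $f$ is a nonzero constant, and \eqref{eq:balance} reads $|1-\ell\kappa|=1$. Suppose that $\kappa(x_0)<0$ at a smooth point. Lemma~\ref{lem:sard}, with $t_0$ larger than the diameter of $\Omega$, gives a point $x$ with $\kappa(x)<0$ to which \eqref{eq:balance} applies. This is impossible. Hence $\kappa\ge0$, and since there are no corners, $\Omega$ is convex.

All normal chords are then transversal. By Lemma~\ref{lem:length} they are double normals of one length $D$. So $\Omega$ has constant width $D$, and its diameter is $D$. As before $T$ is injective, and \eqref{eq:balance} gives $\kappa\in\{0,2/D\}$ at all but finitely many points. Thus every arc of $\bd$ is either straight or circular of radius $D/2$.

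If $\bd$ contained a segment with endpoints $x_1\ne x_2$, we would have $|T(x_1)-x_2|>D$, which exceeds the diameter. So $\kappa=2/D$ everywhere and $\Omega$ is a disk. This proves Proposition~\ref{prop:rigid}.

\section{Proof of Theorem~\ref{thm:main} for domains with corners}\label{sec:corners}

Suppose that the estimate of Theorem~\ref{thm:main} fails. Then there are normalized eigenfunctions $u_j$ with $\lambda_j\to\infty$ and
\[
\|\partial_su_j\|_{L^2(\bd)}=o\big(\|u_j\|_{L^2(\bd)}\big)=o(1).
\]
By the Cauchy--Schwarz inequality their oscillation on each component of $\bd$ tends to $0$. So a subsequence converges uniformly on $\bd$ to a locally constant function. In view of Proposition~\ref{prop:rigid}, the theorem follows from the next lemma.

\begin{lemma}\label{lem:corner}
Let $u_j$ be normalized eigenfunctions such that $\lambda_j\to\infty$ and $\|\partial_su_j\|_{L^2(\bd)}$ is bounded. Then $u_j(p)\to0$ at every corner $p$.
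\end{lemma}

\begin{proof}
Place $p$ at the origin, and let $U_r$ be the open disk of radius $r$ about it. Suppose that $a_j=u_j(0)$ tends to $a\ne0$ along a subsequence. We omit the index $j$ from $u$ and $\lambda$.

\smallskip\noindent\emph{Choice of scale.} Define
\[
H(r)=\frac1{r^2}\int_{\Omega\cap U_r}|u-a_j|+\lambda^2r^2.
\]
By Lemma~\ref{lem:green}, $\lambda^{-1/2}\le H(r)\le C\lambda^3$ whenever $\lambda^{-5/4}\le r\le\lambda^{-9/8}$. In this range the radius can be doubled at least $\frac18\log_2\lambda-1$ times. If every doubling multiplied $H$ by more than $2^{32}$, we would get $2^{-32}\lambda^4\le C\lambda^{7/2}$. So for large $j$ there is a radius $r=r_j$ with
\begin{equation}\label{eq:scale}
\lambda^{-5/4}\le r\le\lambda^{-9/8},\qquad H(2r)\le2^{32}H(r).
\end{equation}

\smallskip\noindent\emph{Rescaling.} Let $\Omega_j=r^{-1}\Omega$ and $\beta_j=\lambda^2r^2/H(r)\in(0,1]$. On $U_2$ put
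\[
z_j(X)=\frac{u(rX)-a_j}{H(r)}\quad\text{for }X\in\overline{\Omega_j},\qquad z_j(X)=0\quad\text{otherwise}.
\]
By \eqref{eq:scale} the functions $z_j$ are bounded in $L^1(U_2)$, and by the definition of $H$,
\begin{equation}\label{eq:nontrivial}
\int_{U_1}|z_j|+\beta_j=1.
\end{equation}
On $\bd\cap U_{2r}$ the Cauchy--Schwarz inequality gives $|u-a_j|\le Cr^{1/2}$. Hence
\[
|z_j|\le C\lambda^{-2}r^{-3/2}\le C\lambda^{-1/8}\qquad\text{on }\partial\Omega_j\cap U_2.
\]
Let $\varphi\in C_c^\infty(U_2)$. Apply \eqref{eq:green} to $w(x)=\varphi(x/r)$, and subtract the identity $\int_{\bd}a_j\partial_\nu w=\int_\Omega a_j\Delta w$. After a change of variables,
\[
\int z_j\Delta\varphi=\int_{\partial\Omega_j}z_j\,\partial_\nu\varphi-\int_{\Omega_j}(\lambda^2r^2z_j+a_j\beta_j)\,\varphi.
\]
In other words $\Delta z_j=g_j-\dv\mu_j$ in $U_2$, where
\[
g_j=-(\lambda^2r^2z_j+a_j\beta_j)\mathbf 1_{\Omega_j\cap U_2},\qquad \mu_j=z_j\,\nu\,ds\big|_{\partial\Omega_j\cap U_2}.
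\]

\smallskip\noindent\emph{Passing to the limit.} The curves $\partial\Omega_j\cap U_2$ have bounded length, so the total variation of $\mu_j$ tends to $0$. Pass to a subsequence with $\beta_j\to\beta$. The sets $\Omega_j$ converge to the open sector $\Sigma$ tangent to $\Omega$ at the corner, and $\lambda r\to0$. Hence $g_j\to-a\beta\mathbf 1_{\Sigma}$ in $L^1(U_2)$.

Let $G_0(X)=\frac1{2\pi}\log|X|$. Both $G_0$ and $\nabla G_0$ are locally integrable. So $G_0*g_j$ converges in $L^1(U_2)$, and $\dv(G_0*\mu_j)$ tends to $0$ there. The functions
\[
z_j-G_0*g_j+\dv(G_0*\mu_j)
\]
are harmonic in $U_2$ and bounded in $L^1(U_2)$, so a subsequence converges locally uniformly. It follows that $z_j\to Z$ in $L^1_{\mathrm{loc}}(U_2)$, where
\[
\Delta Z=-a\beta\mathbf 1_\Sigma\ \text{ in }U_2,\qquad Z=0\ \text{ outside }\Sigma,\qquad\int_{U_1}|Z|+\beta=1.
\]
The last equality comes from \eqref{eq:nontrivial}.

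\smallskip\noindent\emph{The limit cannot exist.} Let $n_1$ and $n_2$ be the inward normals to the two sides of $\Sigma$. In a small disk centered on the first side, away from the vertex, the function $Z+\frac12a\beta\,(n_1\cdot X)_+^2$ is harmonic. It vanishes on half of that disk, hence on all of it. The function $Z+\frac12a\beta\,(n_1\cdot X)^2$ is harmonic in the connected set $\Sigma\cap U_2$, so it vanishes there too. The same argument applies to the second side, and therefore
\[
Z=-\tfrac12a\beta\,(n_1\cdot X)^2=-\tfrac12a\beta\,(n_2\cdot X)^2\qquad\text{in }\Sigma\cap U_2.
\]
The angle of $\Sigma$ lies in $(0,2\pi)$, because $\Omega$ is Lipschitz, and it is not $\pi$. So $n_1\ne\pm n_2$, which forces $a\beta=0$. Then $\beta=0$ and $Z=0$, contradicting $\int_{U_1}|Z|+\beta=1$.
\end{proof}

\section{Gaussian beams: proof of Lemma~\ref{lem:chord}}\label{sec:beams}

It remains to construct the weight that links the two ends of a chord. Write points of $\R^d$ as $p+y+te$ with $y\in e^\perp$ and $t\in\R$. The chord is then $\{y=0,\ 0\le t\le\ell\}$. Put $Q=W^{-1}$, so that $\im Q$ is negative definite.

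\subsection{An exact solution concentrated on a line.}

Fix a smooth function $\chi$ on $e^\perp$ which equals $1$ near $0$ and is supported in the ball of radius $1/2$. Define
\begin{align*}
V_\lambda(Y,t)&=\int_{e^\perp}\chi\Big(\frac\zeta{\sqrt\lambda}\Big)\exp\Big(i\zeta\cdot Y-\frac i2Q\zeta\cdot\zeta+it\lambda\big(\sqrt{1-|\zeta|^2/\lambda}-1\big)\Big)\,d\zeta,\\
v(y,t)&=e^{i\lambda t}\,V_\lambda(\sqrt\lambda\,y,t).
\end{align*}
The function $v$ is a superposition of plane waves with wave vectors $\big(\sqrt\lambda\,\zeta,\ \lambda\sqrt{1-|\zeta|^2/\lambda}\big)$. These have length $\lambda$, so $(\Delta+\lambda^2)v=0$ in $\R^d$.

On the support of the integrand, the real function $\lambda(\sqrt{1-|\zeta|^2/\lambda}-1)$ and each of its $\zeta$-derivatives are $O(1+|\zeta|^2)$, uniformly in $\lambda\ge1$. The factor containing $Q$ decays like a Gaussian. Integration by parts in $\zeta$ therefore gives, for every $M$,
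\begin{equation}\label{eq:decay}
|V_\lambda(Y,t)|+|\nabla_{Y,t}V_\lambda(Y,t)|\le C_M(1+|Y|)^{-M},
\end{equation}
uniformly for $\lambda\ge1$ and bounded $t$. The same real function tends to $-|\zeta|^2/2$ as $\lambda\to\infty$. By dominated convergence,
\begin{equation}\label{eq:limit}
V_\lambda(Y,t)\longrightarrow b(t)\exp\Big(\frac i2(Q+tI)^{-1}Y\cdot Y\Big),\qquad|b(t)|=\frac{(2\pi)^{(d-1)/2}}{|\det(Q+tI)|^{1/2}},
\end{equation}
locally uniformly in $(Y,t)$.

\subsection{Cutting off the beam.}

The chord is transversal. So for small $\delta>0$, the points of the line $y=0$ with $-2\delta\le t<0$ or $\ell<t\le\ell+2\delta$ lie outside $\overline\Omega$. Let
\[
w(y,t)=\psi_1(t)\psi_2(y)v(y,t),
\]
where $\psi_1\in C_c^\infty(-2\delta,\ell+2\delta)$ equals $1$ on $[-\delta,\ell+\delta]$, and $\psi_2\in C_c^\infty(e^\perp)$ equals $1$ near $0$. Take the support of $\psi_2$ so small that two things hold. First, the support of $\psi_1'\psi_2$ misses $\overline\Omega$. Second, the support of $w$ meets $\bd$ only in two small disjoint coordinate patches about $p$ and $p'$, on which $|y|\ge c|X|$ for some $c>0$. Here $X$ is the coordinate in $\pi_p$ or $\pi_{p'}$, and the inequality is available by transversality.

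In $\overline\Omega$ the derivatives of the cutoff are supported at a positive distance from the line $y=0$. By \eqref{eq:decay}, $(\Delta+\lambda^2)w=O(\lambda^{-M})$ in $\Omega$ for every $M$. Lemma~\ref{lem:green} now shows that every normalized eigenfunction satisfies
\begin{equation}\label{eq:zero}
\int_{\bd}u\,\partial_\nu w=O(\lambda^{-M})\qquad\text{for every }M.
\end{equation}

\subsection{The two patches.}

Let $I$ and $I'$ be the contributions of the patches at $p$ and $p'$ to the integral in \eqref{eq:zero}. We compute $I'$. At the point $\pi_{p'}(X/\sqrt\lambda)$, for fixed $X$ and $\lambda\to\infty$, we have
\[
\sqrt\lambda\,y=PX+o(1),\qquad\lambda t=\lambda\ell+\sqrt\lambda\,e\cdot X+\tfrac12(e\cdot n(p'))\,q_{p'}(X)+o(1).
\]
The surface measure is $\lambda^{-(d-1)/2}(1+o(1))\,dX$. By \eqref{eq:decay}, throughout the patch,
\[
\partial_\nu w=i\lambda\,(e\cdot\nu)\,\psi_2(y)\,e^{i\lambda t}\,V_\lambda(\sqrt\lambda\,y,t)+O\big(\sqrt\lambda\,(1+|X|)^{-M}\big).
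\]
Recall that $(Q+\ell I)^{-1}=W'$, and let $m'$ and $\mathcal N'$ be the quantities \eqref{eq:m} and \eqref{eq:N} for $(p',e,W')$. By \eqref{eq:limit}, the function $\lambda^{-1}e^{-i\lambda\ell}e^{-i\sqrt\lambda\,e\cdot X}\partial_\nu w$ converges pointwise in $X$ to
\[
i\,(e\cdot\nu(p'))\,b(\ell)\,e^{im'(X)/2}.
\]
It is dominated by $C_M(1+|X|)^{-M}$, so the convergence also holds in $L^1(dX)$. This function does not involve $u$, and $|u|\le1$ on $\bd$. Hence, uniformly in $u$,
\[
\lambda^{(d-3)/2}\,|I'|=|e\cdot n(p')|\,|b(\ell)|\,\mathcal N'\,|B_u(p',e,W')|+o(1).
\]
By \eqref{eq:inverse} we have $\det\im W'=|\det\im Q|\,/\,|\det(Q+\ell I)|^2$. Substituting \eqref{eq:N} and \eqref{eq:limit}, we obtain
\[
\lambda^{(d-3)/2}\,|I'|=(2\pi)^{d-1}\,\frac{|\det(Q+\ell I)|^{1/2}}{|\det\im Q|^{1/2}}\,|B_u(p',e,W')|+o(1).
\]
The same calculation at $p$ gives
\[
\lambda^{(d-3)/2}\,|I|=(2\pi)^{d-1}\,\frac{|\det Q|^{1/2}}{|\det\im Q|^{1/2}}\,|B_u(p,e,W)|+o(1).
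\]
By \eqref{eq:zero} the two left sides differ by $o(1)$. Since $\det(Q+\ell I)/\det Q=\det(I+\ell W)$, the lemma follows. \qed

\end{document}
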